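\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\levy}{L\'{e}vy}

\title{Describing Regular Distributions by Tangent Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Paes Leme, Sivan, Teng and Worah proved that it takes $\tilde{\Theta}(\eps^{-1/2})$ bits to specify a Myerson-regular distribution on $[0,1]$ up to \levy\ distance $\eps$. We give a short, self-contained proof of their theorem. The description is a list of $O(\eps^{-1/2}\log(1/\eps))$ tangent lines to the revenue curve, and one inequality about these lines shows both which to keep and how much is lost. The argument needs no densities, smoothing or case analysis, and it covers distributions with point masses directly.
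\end{abstract}

\section{Introduction}

For a distribution with CDF $F$, write $F^{-1}(u)=\inf\{v : F(v)\geq u\}$. A seller who wants to sell with probability $q$ charges $F^{-1}(1-q)$ and earns
\[
R(q)=q\cdot F^{-1}(1-q).
\]
The distribution is \emph{regular} if this revenue curve is concave on $(0,1)$. The condition comes from Myerson's theory of optimal auctions \cite{Mye81}, and its reading in terms of revenue curves from Bulow and Roberts \cite{BR89}.

\paragraph{Describing Regular Distributions}
Paes Leme, Sivan, Teng and Worah \cite{PSTW23b} asked how much information a regular distribution on $[0,1]$ contains. They measure error by the \levy\ metric
\begin{equation}\label{eq:levy}
\text{\levy}(F,G)=\inf\{\eta>0 : F(v-\eta)-\eta\leq G(v)\leq F(v+\eta)+\eta \text{ for all } v\},
\end{equation}
and count bits as follows.

\begin{definition}
A class $\C$ of distributions has a description with $B$ bits and error $\eps$ if some family $\C'$ of at most $2^B$ distributions contains, for each $F\in\C$, a member at \levy\ distance at most $\eps$ from $F$.
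\end{definition}

Arbitrary distributions on $[0,1]$ need about $1/\eps$ bits. The main theorem of \cite{PSTW23b} says that regularity reduces this to its square root. We prove it with the logarithmic factor made explicit:

\begin{theorem}\label{thm:main}
Let $0<\eps\leq 1/9$. The regular distributions on $[0,1]$ have a description with $O(\eps^{-1/2}\log^2(1/\eps))$ bits and error $\eps$. Every description of them with error $\eps$ uses at least $\frac13\eps^{-1/2}-2$ bits.
\end{theorem}

A concave curve is the lower envelope of its tangents, so it is natural to store a few of them. There are two obstacles: the slope of $R$ can be unbounded near $q=1$, and recovering the price $R(q)/q$ magnifies errors near $q=0$. Both disappear if we index prices by the odds $t=(1-q)/q$ against a sale. Each tangent then becomes a line $a+bt$ with $a\in[0,1]$, and its error at a nearby point is at most about the change in $a$ times the change in $\ln t$. These two quantities increase together, so it is enough to keep one tangent each time $a+\ln t$ advances by $\sqrt{\eps}$.

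\paragraph{Beyond Regular Distributions}
Following \cite{PSTW23b}, for $\beta\geq0$ call $F$ \emph{$\beta$-irregular} if
\begin{equation}\label{eq:beta}
W(q)=R(q)+\beta\int_0^q F^{-1}(1-s)\,ds
\end{equation}
is concave. Their extension of Theorem~\ref{thm:main} to this class follows from our proof by a change of variable.

\begin{theorem}\label{thm:beta}
For $0<\eps\leq1/9$, the $\beta$-irregular distributions on $[0,1]$ have a description with $O((1+\beta)^2\eps^{-1/2}\log^2(1/\eps))$ bits and error $\eps$.
\end{theorem}

\paragraph{Related Work}
The only earlier proof of the upper bound that we know is the one in \cite{PSTW23b}, which works with the density. It smooths the distribution, splits the quantiles dyadically, bounds how often the density can halve, searches for intervals where the density is constant up to a fixed factor, and then refines these intervals twice. That proof is also a learning algorithm, and yields a bound of $\tilde{O}(\eps^{-2.5})$ pricing queries. We do not reprove this application. Our lower bound is a shortened form of theirs, which builds on \cite{PSTW23a}: both perturb the CDF $v^2$ at scale $\sqrt{\eps}$.

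The ideas behind our upper bound have classical sources. The exponent $1/2$ for convex curves is due to Dudley \cite{Dud74} and Bronshtein \cite{Bro76}, and Dudley's construction already spaces supporting lines so that position and direction both change slowly. Bounding the error by a change in position times a change in slope is standard in the analysis of sandwich algorithms \cite{BHR91,Rot92}, and a bound of this kind drives \cite{PSTW23b} as well. Our use of odds is the inverse form of the known fact that regularity means convexity of $1/(1-F)$; see Ewerhart \cite{Ewe13}, and Guo, Jordan and Zampetakis \cite{GJZ21} for a use in learning. Powers of $1-F$ play the same role for other degrees of regularity \cite{Ewe13,SS19}. What we add is the observation that, in odds coordinates, the single quantity $a+\ln t$ handles all scales at once. None of these results is needed in the proofs below.

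\section{Description Complexity of Regular Distributions}

We begin with the lower bound, which holds even for non-decreasing densities.

\begin{theorem}\label{thm:lower}
For every integer $m\geq1$ there are $2^{m-1}$ regular distributions on $[0,1]$ whose pairwise \levy\ distances are at least $1/(3m^2)$.
\end{theorem}

\begin{proof}
For $S\subseteq\{\frac1m,\dots,\frac{m-1}{m}\}$, let $F_S$ be the piecewise linear interpolation of $v^2$ with knots $S\cup\{0,1\}$. This CDF is convex on $[0,1]$, with slopes in $(0,2)$. Hence $Q(q)=F_S^{-1}(1-q)$ is decreasing and concave, so $R'=Q+qQ'$ is non-increasing and $F_S$ is regular.

Suppose $v\in S\setminus S'$, and let $u<v<w$ be the knots of $F_{S'}$ on either side of $v$. Then $F_{S'}(v)-F_S(v)=(v-u)(w-v)\geq 1/m^2$. On the other hand, any $\eta$ satisfying the condition in \eqref{eq:levy} for $F_S,F_{S'}$ has $F_{S'}(v)\leq F_S(v+\eta)+\eta\leq F_S(v)+3\eta$. Thus $\eta\geq1/(3m^2)$.
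\end{proof}

\subsection{Tangent lines of a regular distribution}

Let $F$ be a regular distribution on $[0,1]$. For $t>0$, define the price at odds $t$ by
\[
V(t)=F^{-1}\Big(\frac{t}{1+t}\Big)\in[0,1].
\]
Equivalently, $V(t)=R(q)/q$ where $t=(1-q)/q$. The next lemma is the only place where the upper bound uses the regularity of $F$.

\begin{lemma}\label{lem:tangent}
There are lines $L_x(t)=a_x+b_xt$, one for each $x>0$, with $a_x,b_x\geq0$ and $L_x(x)=V(x)$, such that for all $x,y>0$,
\begin{equation}\label{eq:key}
0\;\leq\; L_x(y)-V(y)\;\leq\;(a_y-a_x)\Big(\frac yx-1\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take a supporting line of the concave function $R$ at the point $1/(1+x)$, and write it as $a_xq+b_x(1-q)$. It lies above $R\geq0$ on $(0,1)$, so $a_x,b_x\geq0$. Dividing by $q$ gives $L_x\geq V$, with equality at $x$.

The affine function $D=L_x-L_y$ has $D(0)=a_x-a_y$ and $D(x)=V(x)-L_y(x)\leq0$. Therefore
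\[
L_x(y)-V(y)=D(y)=\frac yx\,D(x)+\Big(1-\frac yx\Big)D(0)\leq(a_y-a_x)\Big(\frac yx-1\Big).\qedhere
\]
\end{proof}

\subsection{Describing a regular distribution}

\begin{theorem}\label{thm:upper}
For every integer $n\geq2$, the regular distributions on $[0,1]$ have a description with $O(\sqrt n\log^2 n)$ bits and error $4/n$.
\end{theorem}

\begin{proof}
Let $\delta=1/\sqrt n$ and take the lines of Lemma~\ref{lem:tangent}. For $x\in[1/n,n]$ we have $a_x+b_xx=V(x)\leq1$, so $a_x\in[0,1]$ and $b_x\in[0,n]$.

\paragraph{Step 1: Select.}
On $[1/n,n]$, the function
\[
\Psi(x)=a_x+\ln x
\]
takes values in $[-\ln n,\,1+\ln n]$. Cut this range into $O(\sqrt n\log n)$ intervals of length at most $\delta$. For each interval that contains a value of $\Psi$, select one point $x$ with $\Psi(x)$ in that interval.

Every $y\in[1/n,n]$ now has a selected $x$ with $|\Psi(y)-\Psi(x)|\leq\delta$. This difference is the sum of $a_y-a_x$ and $\ln(y/x)$, which by \eqref{eq:key} cannot have opposite signs. So each is at most $\delta$ in absolute value, and \eqref{eq:key} gives
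\[
L_x(y)-V(y)\leq\delta(e^\delta-1)\leq2\delta^2=2/n.
\]

\paragraph{Step 2: Round.}
Round both coefficients of each selected line up to multiples of $1/n^2$. This raises the line by at most $(1+n)/n^2\leq2/n$ on $[0,n]$. The description of $F$ is the list of rounded lines. Each takes $O(\log n)$ bits, for a total of $O(\sqrt n\log^2n)$. If $\hat V$ is the pointwise minimum of the rounded lines and the constant $1$, then
\begin{equation}\label{eq:close}
V\leq\hat V\ \text{ on }(0,\infty),\qquad \hat V\leq V+4/n\ \text{ on }[1/n,n].
\end{equation}

\paragraph{Step 3: Decode.}
Let $U$ be uniform on $(0,1)$ and $T=U/(1-U)$, so that $V(T)=F^{-1}(U)$ has CDF $F$. Let $\hat F$ be the CDF of $\hat V(T)$, which depends only on the list. Since $\Pr[T\notin[1/n,n]]=2/(n+1)$, the bounds \eqref{eq:close} give
\[
F(v-4/n)-2/n\;\leq\;\hat F(v)\;\leq\; F(v)\qquad\text{for all }v.
\]
Hence $\text{\levy}(F,\hat F)\leq4/n$.
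\end{proof}

The decoded distribution $\hat F$ is itself regular and supported on $[0,1]$, since its revenue curve is the minimum of $q$ and finitely many affine functions $\hat aq+\hat b(1-q)$ with $\hat a,\hat b\geq0$.

\paragraph{Putting it all together}
Theorem~\ref{thm:upper} with $n=\lceil4/\eps\rceil$ is the upper bound of Theorem~\ref{thm:main}. For the lower bound, apply Theorem~\ref{thm:lower} with $m=\lfloor\frac13\eps^{-1/2}\rfloor$. The resulting distributions are at least $3\eps$ apart, so by the triangle inequality no member of $\C'$ is within $\eps$ of two of them. Thus $B\geq m-1\geq\frac13\eps^{-1/2}-2$, and Theorem~\ref{thm:main} is proved.

\section{Irregular Distributions}

The extension reduces to the regular case by raising $1-F$ to a power.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Let $\gamma=1+\beta$ and $Q(q)=F^{-1}(1-q)$, and define a CDF $G$ by $1-G=(1-F)^\gamma$. We first check that $G$ is regular. The concave function $W$ in \eqref{eq:beta} is locally Lipschitz on $(0,1)$, and hence so is $Q(q)=\big(W(q)-\beta\int_0^qQ\big)/q$. The revenue curve of $G$ is $p\mapsto p\,Q(p^{1/\gamma})$, which is therefore locally Lipschitz too. Writing $q=p^{1/\gamma}$, its derivative is almost everywhere $Q(q)+qQ'(q)/\gamma=W'(q)/\gamma$. This is non-increasing in $p$, so the curve is concave.

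Let $n=\lceil4/\eps\rceil$, $N=\lceil n^\gamma\rceil$ and $V(t)=G^{-1}(t/(1+t))$. Run Steps 1 and 2 for $G$ on the range $[1/N,N]$, keeping $\delta=1/\sqrt n$ and rounding to multiples of $1/N^2$. This uses $O(\sqrt n\log^2N)$ bits and gives $\hat V\geq V$ with $\hat V\leq V+4/n$ on $[1/N,N]$. In Step 3, take $T=(1-U)^{-\gamma}-1$, so that $V(T)=F^{-1}(U)$. If $U\in[1/n,1-1/n]$, then $1/N\leq U\leq T\leq N$. So $T$ leaves $[1/N,N]$ with probability at most $2/n$, and again $\text{\levy}(F,\hat F)\leq4/n\leq\eps$.
\end{proof}

\end{document}
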